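# One-loop open-string integrals and Tsunogai's derivations: representations and integrand bases at $n$ points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\alpha'$-expansion of $n$-point one-loop open-string integrals found by Mafra and Schlotterer is organized by $(n{-}1)!\times(n{-}1)!$ matrices of differential operators, which were conjectured to represent Tsunogai's derivations. We prove this conjecture at all multiplicities. We also show that the $n$-point operators obey no further relations among commutators of fewer than $n$ derivations, and that this bound is sharp for every $n$. In addition, we prove the conjecture that the $(n{-}1)!$ generating series capture every Koba–Nielsen integral over a polynomial in Kronecker–Eisenstein coefficients and their derivatives, and we refine it to an explicit basis under integration by parts. As a consequence, all these integrals, planar or non-planar, expand in untwisted elliptic multiple zeta values.

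## 1 Introduction

Low-energy expansions of string amplitudes connect integrals over punctured worldsheets with the algebraic structure of their periods. For open strings at one loop, these periods are elliptic multiple zeta values (eMZVs) [2, 3]. They are combinations of iterated Eisenstein integrals, selected by the relations among Tsunogai's derivations $\epsilon_k$ [4, 5, 6].

Mafra and Schlotterer [1] collected the $n$-point integrals into $(n{-}1)!$ generating series and solved their differential equation in the modular parameter $\tau$ to all orders in $\alpha'$. The equation was extended to closed strings [7, 8] and to additional unintegrated punctures [9, 10, 11]. Three questions about the scope of this solution have, to our knowledge, remained open:

- **Do the operators in the solution represent the derivations?** In [1], relations were tested at three and four points up to finite weight, and were argued to hold on the planar initial values. Further tests are reported in [8, 11], and the representation is used as a conjecture in the theory of modular graph forms [12]. It is known not to be faithful at fixed $n$ [8].
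- **Do the generating series contain all integrands?** This was conjectured in [1, 7]. Large families of integrands with cycles of Kronecker–Eisenstein series were reduced in [13, 14], without a general proof. On the mathematical side, logarithmic forms without a Koba–Nielsen factor have been studied in [15, 16, 17].
- **Are non-planar integrals eMZVs?** They are twisted eMZVs [18] and iterated Eisenstein integrals of ${\rm SL}_2(\mathbb Z)$ [1]. As pointed out in section 4.5 of [1], these two facts leave the question undecided.

We answer all three questions in the affirmative, and we determine how far the representation at each multiplicity is faithful.

### 1.1 Summary of the main results

The generating series of [1] are the permutations in $2,\dots,n$ of

$$
Z^\tau(1,2,\dots,n)=\int_{\mathcal C}dz_2\cdots dz_n\;{\rm KN}\prod_{j=2}^n\Omega(z_{j-1}{-}z_j,\eta_j{+}\dots{+}\eta_n),\qquad \Omega(z,\eta)=\sum_{w\ge0}\eta^{w-1}f^{(w)}(z).
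\tag{1.1}
$$

Here $\mathcal C$ is a planar or non-planar ordering on the boundaries of a cylinder, and the Koba–Nielsen factor ${\rm KN}$ depends on independent Mandelstam variables $s_{ij}\sim\alpha'$. The main result of [1] is the expansion

$$
Z^\tau=\sum_{\ell\ge0}\ \sum_{k_1,\dots,k_\ell=0,4,6,\dots}\ \prod_{j=1}^\ell(k_j{-}1)\;\gamma(k_1,\dots,k_\ell|\tau)\;r_n(\epsilon_{k_\ell})\cdots r_n(\epsilon_{k_1})\,Z^{i\infty}
\tag{1.2}
$$

in iterated Eisenstein integrals $\gamma$. The operators $r_n(\epsilon_k)$ are given in (2.12) below.

Let $P$ be a rational linear combination of nested commutators in letters labelled by $k=0,4,6,\dots$. We say that $P$ has *length* $d$ if each term has $d$ letters. Substituting the derivations or the operators for the letters gives $P(\epsilon)$ or $P(r_n)$. Our first result is

$$
P(\epsilon)=0\quad\Longrightarrow\quad P(r_n)=0\ \text{ for all } n .
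\tag{1.3}
$$

This is an identity of differential operators, valid for all $s_{ij}$. Its proof does not need a list of the relations among the $\epsilon_k$. The second result is a sharp converse:

$$
\begin{gathered}
\text{If $P$ has length $d<n$, then $P(r_n)=0$ implies $P(\epsilon)=0$.}\\
\text{For each $n\ge2$, some $P$ of length $n$ has $P(r_n)=0$ and $P(\epsilon)\neq0$.}
\end{gathered}
\tag{1.4}
$$

Hence the relations common to all multiplicities are exactly those of Tsunogai's algebra.

The third result concerns integrands that are polynomials in $f^{(w)}_{ij}=f^{(w)}(z_i{-}z_j)$, their derivatives and the Eisenstein series ${\rm G}_2,{\rm G}_4,{\rm G}_6$:

$$
\begin{gathered}
\text{Modulo total derivatives, every such integrand is a finite combination of Laurent}\\
\text{coefficients of the integrands in (1.1), with coefficients regular at $s_{ij}=0$.}
\end{gathered}
\tag{1.5}
$$

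The Laurent coefficients are not independent. We prove that, modulo total derivatives, a basis over $\mathbb Q(s_{ij})[{\rm G}_2,{\rm G}_4,{\rm G}_6]$ is given by the products

$$
\varphi_2\varphi_3\cdots\varphi_n,\qquad \varphi_j\in\{1\}\cup\{f^{(w)}_{ij}:\ 1\le i<j,\ w\ge1,\ (i,w)\neq(1,1)\}.
\tag{1.6}
$$

Together with (1.3), this implies that the $\alpha'$-expansion of any such integral involves only untwisted eMZVs, once the standard power of $q=e^{2\pi i\tau}$ is removed from non-planar integrals.

### 1.2 Outline

Section 2 reviews the ingredients and describes $r_n$ through cuts of trees. Section 3 treats two and three points. We prove (1.3) in section 4 and (1.4) in section 5. Section 6 establishes (1.5) and (1.6), and section 7 contains the applications to non-planar and closed-string integrals. Two lemmata are proved in the appendices.

## 2 Basics of $A$-cycle integrals and derivations

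### 2.1 Kronecker–Eisenstein series

We follow the conventions of [1] and write $z=u\tau+v$ with $u,v\in\mathbb R$. The cylinder boundaries are at $u=0$ and $u=\frac12$, we fix $z_1=0$, and derivatives in $v$ and $\tau$ are taken at fixed $u$. The series

$$
\Omega(z,\eta)=e^{2\pi i u\eta}\,\frac{\theta_1'(0)\,\theta_1(z+\eta)}{\theta_1(z)\,\theta_1(\eta)}=-\Omega(-z,-\eta)
\tag{2.1}
$$

obeys the Fay identity

$$
\Omega(z,\alpha)\Omega(z',\beta)=\Omega(z,\alpha{+}\beta)\Omega(z'{-}z,\beta)+\Omega(z',\alpha{+}\beta)\Omega(z{-}z',\alpha).
\tag{2.2}
$$

From sections 2 and 3.1 of [1], we also take

$$
2\pi i\,\partial_\tau\Omega=\partial_v\partial_\eta\Omega,\qquad \big(f^{(1)}\partial_\eta-f^{(2)}\big)\Omega=\big(\tfrac12\partial_\eta^2-\wp(\eta)\big)\Omega,
\tag{2.3}
$$

$$
\partial_{v_i}{\rm KN}=-\sum_{j\ne i}s_{ij}f^{(1)}_{ij}\,{\rm KN},\qquad 2\pi i\,\partial_\tau{\rm KN}=-\sum_{i<j}s_{ij}\big(f^{(2)}_{ij}+2\zeta_2\big){\rm KN}.
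\tag{2.4}
$$

Here $\wp(\eta)=\sum_{k=0,4,6,\dots}(k{-}1){\rm G}_k\eta^{k-2}$ with ${\rm G}_0=-1$. Total derivatives in the punctures integrate to zero, by analytic continuation from large negative ${\rm Re}\,s_{ij}$.

### 2.2 Derivations

For even $k\geq0$, the derivation $\epsilon_k$ of the free Lie algebra ${\rm Lie}[x,y]$ is defined by

$$
\epsilon_k(x)={\rm ad}_x^k\,y,\qquad \epsilon_k(y)=\sum_{j=0}^{k/2-1}(-1)^j\,[{\rm ad}_x^j\,y,{\rm ad}_x^{k-1-j}\,y],
\tag{2.5}
$$

and annihilates $[x,y]$. The $\epsilon_k$ are linearly independent and raise the degree in $y$ by one. Hence every relation splits into relations of fixed length $d\ge2$. The derivation $\epsilon_2$ is central and is represented by $r_n(\epsilon_2)=0$. It therefore suffices to consider $k=0,4,6,\dots$, as we do until section 7.

### 2.3 Trees and cuts

Let $N$ be a set of labels with auxiliary variables $\sigma_i$, and set $\sigma_{ij}=\sigma_i-\sigma_j$. A tree on $N$ with oriented edges $(i,j)$ defines the function $\prod_{(i,j)}\sigma_{ij}^{-1}$. Let $V_N$ be the span of these tree functions, and write $V_n$ for $N=\{1,\dots,n\}$. Repeated use of

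$$
\frac1{\sigma_{ij}\sigma_{il}}=\frac1{\sigma_{ij}\sigma_{jl}}+\frac1{\sigma_{il}\sigma_{lj}}
\tag{2.6}
$$

reduces any tree to the chains ${\rm PT}(1,a_2,\dots,a_n)=(\sigma_{1a_2}\sigma_{a_2a_3}\cdots\sigma_{a_{n-1}a_n})^{-1}$. Iterated residues at $\sigma_{a_2}=\sigma_1$, $\sigma_{a_3}=\sigma_1,\dots$ show that these $(n{-}1)!$ chains are a basis.

For sets of labels, we use the shorthands

$$
s_I=\sum_{i<j\in I}s_{ij},\qquad s_{I|J}=\sum_{i\in I,\,j\in J}s_{ij},\qquad \omega_{I|J}=\sum_{i\in I,\,j\in J}\frac{s_{ij}}{\sigma_{ij}}.
$$

A *cut* is a splitting of $N$ into two non-empty sets $I$ and $\bar I$. It defines the operators

$$
{\rm Res}_I F=\lim_{\lambda\to\infty}\lambda\,F\big|_{\sigma_i\to\sigma_i+\lambda\ (i\in I)},\qquad K_I=\omega_{I|\bar I}\,{\rm Res}_I=K_{\bar I}.
\tag{2.7}
$$

The operator ${\rm Res}_I$ annihilates a tree unless exactly one edge leaves $I$, and then it deletes that edge. The factor $\omega_{I|\bar I}$ reconnects the two components, so $K_I$ maps $V_N$ to itself. On a chain, $K_I$ is the S-map used in [1]; see [19] for its interpretation as a Lie bracket.

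For fixed $i\neq j$, the cuts that separate $i$ from $j$ and do not annihilate a given tree correspond to the edges on the path from $i$ to $j$. Their contributions telescope:

$$
\sum_{I\ni i,\ I\not\ni j}\sigma_{ij}^{-1}\,{\rm Res}_I=1.
\tag{2.8}
$$

Each summand projects onto the span of the trees that contain the edge $(i,j)$ and split into $I$ and $\bar I$ upon its removal. It annihilates the images of the other summands. Multiplying (2.8) by $s_{ij}$ and summing over $i<j$ gives

$$
\sum_{\rm cuts}K_I=s_N .
\tag{2.9}
$$

### 2.4 The $\tau$-derivative

All-multiplicity derivations of differential equations of this type can be found in [7, 10]. We include a short one to identify the operators.

Set $\eta_1=-\eta_2-\dots-\eta_n$, $\partial_1=0$, $\partial_j=\partial/\partial\eta_j$ for $j\geq2$, and $\eta_I=\sum_{i\in I}\eta_i$. In a tree function $F$, replace each $\sigma_{ij}^{-1}$ by $\Omega(z_i{-}z_j,\eta_J)$, where $J$ is the component containing $j$ after that edge is removed. This turns (2.6) into (2.2), so it defines a linear map $F\mapsto\Omega[F]$ on $V_n$. We regard $Z(F)=\int_{\mathcal C}{\rm KN}\,\Omega[F]$ as a linear functional on $V_n$.

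The first identity in (2.3) gives $2\pi i\,\partial_\tau\Omega[F]=-\sum_j\partial_{v_j}\partial_j\Omega[F]$. Integration by parts then yields

$$
2\pi i\,\partial_\tau Z(F)=\sum_{i<j}s_{ij}\int_{\mathcal C}{\rm KN}\,\big(f^{(1)}_{ij}(\partial_j-\partial_i)-f^{(2)}_{ij}-2\zeta_2\big)\Omega[F].
\tag{2.10}
$$

In the term with $s_{ij}$, expand $F$ via (2.8) into trees that contain the edge $(i,j)$. Then $\partial_j-\partial_i$ acts only on that edge, and the second identity in (2.3) applies. The result is

$$
2\pi i\,\partial_\tau Z(F)=(\Delta-2\zeta_2s_N)Z(F)-\sum_{\rm cuts}\wp(\eta_I)\,Z(K_IF),\qquad \Delta=\frac12\sum_{i<j}s_{ij}(\partial_i-\partial_j)^2,
\tag{2.11}
$$

which is the equation proposed in section 4.4 of [1]. Writing its right-hand side as $\sum_k(1{-}k){\rm G}_k\,r_n(\epsilon_k)Z$ defines

$$
\big(r_n(\epsilon_k)Z\big)(F)=\delta_{k,0}(2\zeta_2s_N-\Delta)Z(F)+\sum_{\rm cuts}\eta_I^{k-2}\,Z(K_IF).
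\tag{2.12}
$$

It is often convenient to act on trees instead of functionals. We set

$$
\rho_n(\epsilon_k)=-\delta_{k,0}\,\Delta+\sum_{\rm cuts}\eta_I^{k-2}K_I ,
\tag{2.13}
$$

acting on $V_n$-valued rational functions of the $\eta_j$ and $s_{ij}$. Up to the central term $2\zeta_2s_N$, the operator $r_n(\epsilon_k)$ is the image of $\rho_n(\epsilon_k)$ under the anti-automorphism that transposes matrices and sends $\partial_j\to-\partial_j$. For $P$ of length $d\ge2$, the conditions $P(r_n)=0$ and $P(\rho_n)=0$ are therefore equivalent.

## 3 Two- and three-point warm-up

At two points, write $s=s_{12}$ and $\eta=\eta_2$. Then

$$
\rho_2(\epsilon_k)=E_k+TX^{k-2},\qquad E_k=-\tfrac12\delta_{k,0}\,s\,\partial_\eta^2,\qquad X=\eta,\qquad T=s .
\tag{3.1}
$$

With $Y=[E_0,X]=-s\partial_\eta$, we have $[X,Y]=T$. Commutation with $E_k$ acts on $X$ and $Y$ exactly as $\epsilon_k$ acts on $x$ and $y$. Section 4 shows that this structure appears whenever one leg is added.

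At three points, the three cuts obey $K_1+K_2+K_3=s_{123}$ by (2.9). Thus $[K_1,K_2]=[K_2,K_3]=[K_3,K_1]$, and for $k,l\ge4$

$$
[\rho_3(\epsilon_k),\rho_3(\epsilon_l)]=\big(\eta_1^{k-2}\eta_2^{l-2}-\eta_1^{l-2}\eta_2^{k-2}+{\rm cyc}(1,2,3)\big)\,[K_2,K_3].
\tag{3.2}
$$

For the relation $[\epsilon_{10},\epsilon_4]-3[\epsilon_8,\epsilon_6]=0$, the prefactor is the cyclic sum of $\eta_1^2\eta_2^2(\eta_1^2-\eta_2^2)^3$. This vanishes on $\eta_1+\eta_2+\eta_3=0$, as (1.3) requires. By contrast, $[\epsilon_4,\epsilon_6]$ maps to zero at two points but not at three, which is the case $n=2$ of the second statement in (1.4).

Finally, the simplest two-point total derivatives are

$$
\partial_{v_2}{\rm KN}=s f^{(1)}_{12}\,{\rm KN},\qquad \partial_{v_2}\big(f^{(1)}_{12}{\rm KN}\big)=\big({-}(1{+}s)\,\partial f^{(1)}_{12}+2s f^{(2)}_{12}-s\,{\rm G}_2\big){\rm KN}.
\tag{3.3}
$$

The second removes a derivative, with coefficients regular at $s=0$. The first removes $f^{(1)}_{12}$ after division by $s$. These two mechanisms underlie (1.5) and (1.6).

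## 4 Representations of the derivation algebra at $n$ points

We prove (1.3) by induction on $n$. The use of an additional puncture goes back to [9, 10], where it leads to a Knizhnik–Zamolodchikov–Bernard (KZB) system; see [20, 21, 22] for the general theory of such systems. Our argument is purely algebraic.

### 4.1 Adding a leg

Label the legs of $\rho_{n+1}$ by $0,1,\dots,n$, with independent variables $\eta_0,\eta_2,\dots,\eta_n$. There are two kinds of cuts:

- those that separate $0$ from $1$, labelled by the side $B$ containing $0$;
- all others, labelled by non-empty subsets $I\subset\{2,\dots,n\}$.

By (2.8), the projectors $\Pi_B=\sigma_{01}^{-1}{\rm Res}_B$ decompose $V_{n+1}$ into blocks $V^B$. Each block is spanned by functions $F=g/\sigma_{01}$, where $g$ is the product of a tree on $B$ and a tree on $\bar B$. Define

$$
X=\sum_B\eta_B\Pi_B,\qquad T=\sum_BK_B,\qquad E_k=-\delta_{k,0}\Delta+\sum_I\eta_I^{k-2}K_I .
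\tag{4.1}
$$

Since $K_B=K_B\Pi_B$, we obtain the generalization of (3.1),

$$
\rho_{n+1}(\epsilon_k)=E_k+TX^{k-2}.
\tag{4.2}
$$

To describe $K_I$ on $F=g/\sigma_{01}\in V^B$, set

$$
B_0=B\setminus I,\quad B_1=\bar B\setminus I,\qquad h={\rm Res}_I\,g,\qquad a=\omega_{I|B_0},\quad b=\omega_{I|B_1},\quad c=\omega_{B_0|B_1}.
$$

If $I$ meets both $B$ and $\bar B$, then at least two edges of $g$ leave $I$ and $h=0$. In general, $h$ is zero or, up to a sign, a product of trees on $I$, $B_0$ and $B_1$. We have

$$
TF=\omega_{B|\bar B}\,g,\qquad K_IF=\frac{a\,h}{\sigma_{01}}+\frac{b\,h}{\sigma_{01}},
\tag{4.3}
$$

where the two terms of $K_IF$ lie in $V^{B_0\cup I}$ and $V^{B_0}$. Accordingly, $K_I=K_I^0+K_I^++K_I^-$, where $K_I^0$ preserves $B$, $K_I^+$ adds $I$ to $B$, and $K_I^-$ removes $I$ from $B$. In particular, $[X,K_I^\pm]=\pm\eta_IK_I^\pm$.

We need two identities. The first is

$$
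[K_I,T]=0.
\tag{4.4}
$$

Indeed, ${\rm Res}_I(\omega_{B|\bar B}\,g)=ch$, so $K_ITF=(a+b)ch$. On the other hand, (4.3) gives $TK_IF=(c+b)ah+(c-a)bh$, which is the same.

For the second identity, introduce the vector fields $\partial_B=\sum_{i\in B,\,j\in\bar B}s_{ij}(\partial_i-\partial_j)$. Then

$$
[K_I^+,K_I^-]=(\partial_B\eta_I)\,K_I^0\qquad\text{on }V^B .
\tag{4.5}
$$

If $I\subset B$, then $K_I^+F=0$. Since ${\rm Res}_I(bh)=s_{I|\bar B}\,h$, we find $K_I^+K_I^-F=s_{I|\bar B}K_I^0F$, and $\partial_B\eta_I=s_{I|\bar B}$. If $I\subset\bar B$, then likewise $K_I^-F=0$, $K_I^-K_I^+F=s_{I|B}K_I^0F$ and $\partial_B\eta_I=-s_{I|B}$. In all other cases, both sides of (4.5) vanish.

### 4.2 A realization of $x$ and $y$

Define

$$
Y=[E_0,X]=-\sum_B\Pi_B\,\partial_B-\sum_I\eta_I^{-1}\,(K_I^+-K_I^-).
\tag{4.6}
$$

We now show that, for all $k=0,4,6,\dots$,

$$
[E_k,X]=\epsilon_k(x)\big|_{x,y\to X,Y},\qquad [E_k,Y]=\epsilon_k(y)\big|_{x,y\to X,Y}.
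\tag{4.7}
$$

**The commutator $[X,Y]$.** From (4.6),

$$
[X,Y]=\sum_Bs_{B|\bar B}\,\Pi_B-\sum_I(K_I^++K_I^-).
$$

Applying (2.9) to the two factors of $g$ gives $\sum_IK_I^0=s_B+s_{\bar B}$ on $V^B$. Applying it to $V_{n+1}$ gives $T=s_{01\dots n}-\sum_IK_I$. Hence

$$
[X,Y]=T,\qquad {\rm ad}_X^jY=-\sum_I\eta_I^{j-1}\big(K_I^+-(-1)^jK_I^-\big)\quad(j\ge2).
\tag{4.8}
$$

The last expression also gives the off-diagonal blocks of ${\rm ad}_X^jY$ at $j=0,1$. For even $k\ge4$, it shows that ${\rm ad}_X^kY=[E_k,X]$. Together with (4.6), this proves the first equation in (4.7).

**Off-diagonal blocks.** Let $N_k$ be the left-hand side minus the right-hand side of the second equation in (4.7). Since $T$ does not depend on the $\eta_j$, (4.4) implies $[E_k,[X,Y]]=0$. Comparison with $\epsilon_k([x,y])=0$ gives $[X,N_k]=0$. We now use the following fact:

$$
\text{A differential operator that commutes with $X$ preserves every block $V^B$.}
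\tag{4.9}
$$

To see this, note that the principal symbol of its component $V^B\to V^{B'}$ is annihilated by $\eta_{B'}-\eta_B$, which is non-zero for $B'\neq B$.

**Diagonal blocks.** It remains to compute the diagonal blocks of $N_k$. A product of two off-diagonal operators $K_I^\pm$, $K_J^\pm$ returns to the same block only if $I=J$ and the signs are opposite. Also, $\Delta$ commutes with the first term of (4.6). Writing $H_I=[K_I^+,K_I^-]$, we find on $V^B$

$$
[E_k,Y]_{\rm diag}=\sum_I\eta_I^{k-3}\big((k-2)(\partial_B\eta_I)K_I^0+2H_I\big)=k\sum_I\eta_I^{k-3}H_I ,
\tag{4.10}
$$

where the last step uses (4.5). This vanishes at $k=0$, in agreement with $\epsilon_0(y)=0$.

For $k\ge4$, the second entry of each commutator in (2.5) has $k-1-j\ge2$ and is purely off-diagonal. By (4.8), each of the $k/2$ terms contributes

$$
(-1)^j\sum_I\eta_I^{k-3}\,\big[K_I^+-(-1)^jK_I^-,\;K_I^++(-1)^jK_I^-\big]=2\sum_I\eta_I^{k-3}H_I
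$$

to the diagonal. The total equals (4.10). Thus $N_k=0$, and (4.7) is proved.

### 4.3 The induction

Let $P(\epsilon)=0$. At one point there are no cuts and $\rho_1=0$. We assume $P(\rho_n)=0$ and proceed in two steps.

**First step: $P(E)=0$.** By (4.7), $[P(E),X]$ is the image of $P(\epsilon)x=0$. Hence $P(E)$ preserves the blocks by (4.9). Consider the contraction of the edge $(0,1)$,

$$
\pi:V_{n+1}\to V_n,\qquad \pi F=(\sigma_{01}F)\big|_{\sigma_0=\sigma_1}.
$$

This map is surjective. It is injective on each block $V^B$, because $g$ is invariant under a common shift of the $\sigma_i$ with $i\in B$. By (4.3),

$$
\pi E_k=\tilde\rho(\epsilon_k)\,\pi .
\tag{4.11}
$$

Here $\tilde\rho$ is $\rho_n$ at the shifted values $s_{1j}\to s_{1j}+s_{0j}$, except that it retains the $(n{+}1)$-point operator $\Delta$. It preserves the space of $\eta_0$-independent vectors, and on that space it coincides with the shifted $\rho_n$.

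Let $\chi$ be an $\eta_0$-independent vector in one block. The induction hypothesis gives $\pi P(E)\chi=0$. Since $P(E)\chi$ lies in the same block, it vanishes. Then also $P(E)X^m\chi=0$ for all $m\geq0$. The vectors $X^m\chi$ span a space that contains all polynomial vectors, so the differential operator $P(E)$ is zero.

**Second step: $P(\rho_{n+1})=0$.** This step is a Lie-algebra analogue of the Long–Moody construction [23]. Let $W$ be the space of $V_{n+1}$-valued rational functions, on which ${\rm Lie}[x,y]$ acts through $X$ and $Y$. Note that $X$ is invertible on $W$. A *cocycle* is a linear map $C:{\rm Lie}[x,y]\to W$ with

$$
C([p,p'])=p\cdot C(p')-p'\cdot C(p).
$$

Its values $C(x)$ and $C(y)$ can be chosen freely and determine it. By (4.7), the operators

$$
\widehat E_kC=E_k\circ C-C\circ\epsilon_k
\tag{4.12}
$$

map cocycles to cocycles. They satisfy $P(\widehat E)C=P(E)\circ C-C\circ P(\epsilon)=0$. Define

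$$
\psi(C)=C([x,y])-TX^{-1}C(x).
$$

We claim that

$$
\psi\,\widehat E_k=\big(E_k+TX^{k-2}\big)\,\psi .
\tag{4.13}
$$

The special cocycles $C_\chi(p)=p\cdot\chi$ obey $\psi(C_\chi)=0$ and $\widehat E_kC_\chi=C_{E_k\chi}$, so both sides of (4.13) vanish on them. After subtracting $C_\chi$ with $\chi=X^{-1}C(x)$, we may assume $C(x)=0$. Then $\psi(C)=XC(y)$ and $C(\epsilon_kx)=X^kC(y)$. Using $\epsilon_k([x,y])=0$, we get

$$
\psi(\widehat E_kC)=E_kXC(y)+TX^{k-1}C(y),
$$

which proves (4.13). The formula $\psi(C)=XC(y)$ also shows that $\psi$ is surjective.

By (4.2) and (4.13), $P(\rho_{n+1})\psi=\psi P(\widehat E)=0$. Therefore $P(\rho_{n+1})=0$, which completes the proof of (1.3).

## 5 Relations at fixed multiplicity

We now prove (1.4). The case $d=1$ is immediate, since the $r_n(\epsilon_k)$ have different degrees in the $\eta_j$. We assume $d\ge2$.

### 5.1 Lowering the multiplicity

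Set $s_{01}=0$. Then (4.3) gives $\pi T=0$, so $\pi\rho_{n+1}(\epsilon_k)=\tilde\rho(\epsilon_k)\pi$ by (4.2) and (4.11). Since $\pi$ is surjective, restriction to $\eta_0$-independent vectors yields

$$
P(\rho_{n+1})=0\quad\Longrightarrow\quad P(\rho_n)=0 .
\tag{5.1}
$$

It is therefore enough to prove the first statement in (1.4) at $n=d+1$.

### 5.2 Recovering a derivation from $d+1$ points

We use the encoding of derivations by rational functions known from Écalle's mould calculus and from [24, 25]. Let $\mathcal M_p=\mathbb Q(\xi_1,\dots,\xi_p)$, and let $t\in\mathcal M_1$ be the constant function $1$. Define $D_k:\mathcal M_p\to\mathcal M_{p+1}$ by

$$
(D_kg)(\xi_1,\dots,\xi_{p+1})=\sum_{a=1}^p\big(\xi_a^{k-2}-\xi_{a+1}^{k-2}\big)\,g(\xi_1,\dots,\xi_a{+}\xi_{a+1},\dots,\xi_{p+1}),
\tag{5.2}
$$

with $D_k=0$ on $\mathcal M_0$. Appendix A shows that there is a function $m_P\in\mathcal M_d$ such that

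$$
P(D)\,t=m_P(\xi_1,\dots,\xi_d)-m_P(\xi_2,\dots,\xi_{d+1}),\qquad m_P\text{ constant}\ \Rightarrow\ P(\epsilon)=0 .
\tag{5.3}
$$

Our aim is to extract $m_P$ from $P(r_n)$. Choose $s_{12}=s$ and $s_{j,j+1}=1$ for $2\le j<n$, and set all other Mandelstam variables to zero. Dropping the central term, write $r_n(\epsilon_k)=r'_k+s\,r''_k$.

Let $V^{(p)}$ be the span of the trees with at least $p$ edges at the vertex $1$. For a splitting of $2,3,\dots,n$ into consecutive intervals $I_1,\dots,I_p$, set

$$
F_{I_1|\dots|I_p}=\prod_{a=1}^p\frac{{\rm PT}(I_a)}{\sigma_{1i_a}},\qquad i_a\in I_a .
$$

Modulo $V^{(p+1)}$, this does not depend on the choice of the $i_a$, because $\sigma_{1i}^{-1}-\sigma_{1,i+1}^{-1}=\sigma_{i,i+1}/(\sigma_{1i}\sigma_{1,i+1})$. We say that a functional $Z$ has *leading term* $g\in\mathcal M_p$ if it vanishes on $V^{(p+1)}$ and

$$
Z(F_{I_1|\dots|I_p})=g(\eta_{I_1},\dots,\eta_{I_p})
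$$

for all such splittings. The two parts of $r_n$ act on leading terms as follows.

- **The cuts in $r'_k$** lower the number of edges at $1$ by at most one, so $r'_kZ$ vanishes on $V^{(p+2)}$. On $F_{I_1|\dots|I_{p+1}}$, only the cuts $I=I_a$ contribute. They give $F_{\dots|I_{a-1}I_a|\dots}-F_{\dots|I_aI_{a+1}|\dots}$, with terms omitted if there is no neighbouring interval. Hence $r'_kZ$ has leading term $-D_kg$.
- **The cuts in $r''_k$** add the edge $(1,2)$ and never lower the number of edges at $1$. On $F_{I_1|\dots|I_p}$, only $I=I_1$ contributes, and it reproduces the tree modulo $V^{(p+1)}$. Hence $r''_kZ$ has leading term $\Lambda_kg$, where $\Lambda_k=\xi_1^{k-2}-\frac12\delta_{k,0}\,\partial_{\xi_1}^2$.

Let $Z_0(F)$ be the coefficient of ${\rm PT}(2,\dots,n)$ in the chain expansion of ${\rm Res}_{\{1\}}F$. This functional has leading term $t$. The part of $P(r_n)Z_0$ linear in $s$ therefore has a leading term in $\mathcal M_d$, equal to $(-1)^{d-1}$ times the part of $P(D+s\Lambda)t$ linear in $s$. Since $n-1=d$, this rational function is the value of the functional on $F_{2|3|\dots|n}$. It must vanish if $P(r_n)=0$.

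To compute it, define $\mathcal R:\mathcal M_{p+1}\to\mathcal M_p$ by letting $(\mathcal Rg)(\xi_1,\dots,\xi_p)$ be the $\xi_0^0$ coefficient in the Laurent expansion of $g(\xi_0,\xi_1,\dots,\xi_p)$ at $\xi_0=0$. Separating the first summand in (5.2) gives

$$
\Lambda_k=D_k\mathcal R-\mathcal RD_k\qquad\text{on }\mathcal M_p,\ p\ge1 .
\tag{5.4}
$$

The part of $P(D+s\Lambda)t$ linear in $s$ is thus $[P(D),\mathcal R]t=-\mathcal RP(D)t$. By (5.3), its vanishing means

$$
m_P(\xi_1,\dots,\xi_d)=m_P(\xi_0,\xi_1,\dots,\xi_{d-1})\big|_{\xi_0^0}.
\tag{5.5}
$$

The right-hand side does not depend on $\xi_d$, so $m_P$ is independent of its last argument. The right-hand side is then independent of $\xi_{d-1}$, and so on. Hence $m_P$ is constant, and (5.3) gives $P(\epsilon)=0$.

### 5.3 Sharpness of the bound

Let $\Phi=\sum c_{k_1\dots k_d}\,\xi_1^{k_1-2}\cdots\xi_d^{k_d-2}$ be a polynomial with all $k_a\ge4$ even. Let $P$ be the corresponding combination of commutators $[\epsilon_{k_1},[\epsilon_{k_2},\dots,\epsilon_{k_d}]]$. No derivatives occur in its image, so

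$$
P(\rho_n)=\sum_{I_1,\dots,I_d}\Phi(\eta_{I_1},\dots,\eta_{I_d})\,[K_{I_1},[K_{I_2},\dots,K_{I_d}]],
\tag{5.6}
$$

where the $I_a$ run over the non-empty subsets of $\{2,\dots,n\}$.

At $n=d$ there are only $d-1$ variables. Each of the finitely many tuples $(\eta_{I_1},\dots,\eta_{I_d})$ therefore satisfies a non-trivial rational linear relation. Let $\Phi_0(\xi)$ be the product of the corresponding linear forms and of all their images under sign changes of the $\xi_a$. It is even in each variable, and $P(\rho_d)=0$ whenever $\Phi_0$ divides $\Phi$.

At $n=d+1$, choose a rational point $\eta^*$ with $\Phi_0(\eta_2^*,\dots,\eta_{d+1}^*)\ne0$ at which the $(\eta_I^*)^2$ are non-zero and distinct. Take

$$
\Phi=\Phi_0\prod_{a=1}^d\Big(\xi_a^2\prod_{I\neq\{a+1\}}\big(\xi_a^2-(\eta_I^*)^2\big)\Big).
$$

At $\eta=\eta^*$, (5.6) reduces to a non-zero multiple of $[K_{\{2\}},[K_{\{3\}},\dots,K_{\{d+1\}}]]$.

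Now keep only the Mandelstam variables $s_{1j}$ non-zero. Then $K_{\{j\}}$ annihilates a tree unless $j$ is a leaf, and it reattaches that leaf to $1$. On ${\rm PT}(1,2,\dots,d{+}1)$, only the ordering $K_{\{2\}}\cdots K_{\{d+1\}}$ survives, and it gives $\prod_js_{1j}/\sigma_{1j}\neq0$. Thus $P(\rho_{d+1})\ne0$, and (1.3) implies $P(\epsilon)\ne0$. This completes the proof of (1.4).

## 6 A basis of integrands at $n$ points

Let $R_n$ be the algebra generated over $R_1=\mathbb Q[{\rm G}_2,{\rm G}_4,{\rm G}_6]$ by all $\partial^mf^{(w)}_{ij}$ with $1\le i<j\le n$, where $\partial^mf^{(w)}$ is the $m$-th derivative in $v$. We assign weight $m+w$ to $\partial^mf^{(w)}$ and weight $k$ to ${\rm G}_k$. Appendix B shows that $R_n$ is graded by weight and is a free $R_1$-module. A basis is given by the *monomials*

$$
\mu=\varphi_2\cdots\varphi_n,\qquad \varphi_j\in\{1\}\cup\{\partial^mf^{(w)}_{ij}:\ i<j,\ w\ge1,\ m\ge0\}.
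\tag{6.1}
$$

In particular, the subspace of each weight is finite-dimensional over $\mathbb Q$.

Set $R=R_n\otimes\mathbb Q(s_{ij})$. By (2.4), total derivatives are the images of the commuting operators

$$
\nabla_j=\partial_{v_j}-\sum_{l\ne j}s_{jl}f^{(1)}_{jl},\qquad j=2,\dots,n,
$$

which raise the weight by one. Our task is to describe $R/\sum_j\nabla_jR$.

In a monomial, call $i$ the parent of $j$ if $\varphi_j=\partial^mf^{(w)}_{ij}$. For given $j$, let $J\subset\{j,\dots,n\}$ consist of $j$ and its descendants. Since $f^{(1)}$ is odd,

$$
\nabla_J=\sum_{l\in J}\nabla_l=\sum_{l\in J}\partial_{v_l}+\sum_{l\in J,\ i\notin J}s_{il}f^{(1)}_{il}.
\tag{6.2}
$$

The derivative in (6.2) acts only on $\varphi_j$, because no other factor connects $J$ to its complement.

### 6.1 Reduction to chains

Suppose that $\mu$ contains a derivative, and let $j$ be the largest index with $\varphi_j=\partial^mf^{(w)}_{ij}$ and $m\ge1$. Let $\check\mu$ be obtained by lowering $m$ by one. Then

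$$
-\nabla_J\check\mu=\mu+\text{terms linear in the Mandelstam variables}.
\tag{6.3}
$$

Consider the $R_1$-linear map that sends each such $\mu$ to (6.3) and fixes the derivative-free monomials. On each weight space, it is a finite matrix that equals the identity at $s_{ij}=0$. Its inverse is therefore rational and regular at $s_{ij}=0$. Hence every integrand is a total derivative plus a combination of derivative-free monomials, with coefficients regular at the origin.

After replacing each $\varphi_j=1$ by $f^{(0)}_{1j}$, a derivative-free monomial is a Laurent coefficient of $\Omega[F]$ for some tree $F$. By section 2.4, $\Omega[F]$ is a sum of chains. Each chain is a sum of products $f^{(w_2)}_{1a_2}\cdots f^{(w_n)}_{a_{n-1}a_n}$ multiplied by homogeneous rational functions of the $\eta_j$. Expand these functions as iterated Laurent series in the edge variables of $F$, in any fixed order. Comparing coefficients expresses the monomial as a finite rational combination of chain products of the same weight.

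This proves (1.5). Since the coefficients are regular at the origin, the reduction can be restricted to any linear kinematic locus, including massless momentum conservation.

### 6.2 All relations

Call a factor $\varphi_j$ *removable* if it contains a derivative or equals $f^{(1)}_{1j}$. The monomials without removable factors are those in (1.6). We introduce two families of subspaces, spanned over $R_1\otimes\mathbb Q(s_{ij})$:

- $U_j$ is spanned by the monomials whose last removable factor is $\varphi_j$;
- $C_j$ is spanned by the monomials with no removable factor of index greater than $j$.

Thus $R=C_j\oplus\bigoplus_{l>j}U_l$, and $C_1$ is the span of (1.6).

For a monomial $\mu\in U_j$, let $\check\mu$ be obtained by removing one derivative from $\varphi_j$, or by replacing $\varphi_j=f^{(1)}_{1j}$ with $1$. This is a bijection from the monomials of $U_j$ to those of $C_j$. Define

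$$
\mathcal L\mu=\begin{cases}-\nabla_J\check\mu&\text{if $\varphi_j$ contains a derivative},\\[2pt] s_{1j}^{-1}\,\nabla_J\check\mu&\text{if }\varphi_j=f^{(1)}_{1j},\end{cases}
\tag{6.4}
$$

and extend $\mathcal L$ linearly. It preserves the weight, and $\mathcal LU_j\subset\sum_{l\ge j}\nabla_lR$.

Consider the curve $s_{1j}=\lambda^j$, with $s_{ij}=0$ for $i,j\ge2$. By (6.2), $\mathcal L\mu\to\mu$ as $\lambda\to0$. In the second case of (6.4), this holds because the other terms carry factors $\lambda^{l-j}$ with $l>j$.

The map that equals $\mathcal L$ on $\bigoplus_{l>j}U_l$ and the identity on $C_j$ thus tends to the identity along this curve. Its determinant on each weight space is a non-zero rational function, and so

$$
R=C_j\oplus\bigoplus_{l>j}\mathcal LU_l,\qquad j=1,\dots,n.
\tag{6.5}
$$

It remains to show that (6.4) accounts for all total derivatives. We prove by descending induction on $j\geq2$ that

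$$
\sum_{l\ge j}\nabla_lR=\bigoplus_{l\ge j}\mathcal LU_l .
\tag{6.6}
$$

The inclusion $\supset$ is already known. For the converse, apply $\nabla_j$ to (6.5). Since the $\nabla_l$ commute,

$$
\nabla_jR\subset\nabla_jC_j+\sum_{l>j}\nabla_lR.
$$

Every monomial of $C_j$ is $\check\mu$ for some $\mu\in U_j$. By (6.4), $\nabla_j\check\mu$ is a multiple of $\mathcal L\mu$ modulo $\sum_{l>j}\nabla_lR$. The induction hypothesis now gives (6.6).

Combining (6.5) at $j=1$ with (6.6) at $j=2$, we obtain

$$
R=C_1\oplus\sum_{j=2}^n\nabla_jR,
\tag{6.7}
$$

which proves that (1.6) is a basis. This is a statement about integrands. The integrals over one particular cycle may obey further relations, for example from reflection symmetry.

### 6.3 Counting

The number of basis elements of weight $w$ is the coefficient of $\kappa^w$ in

$$
\prod_{j=2}^n\Big(1-\kappa+\frac{(j-1)\kappa}{1-\kappa}\Big).
\tag{6.8}
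$$

This series begins with $1+\kappa+3\kappa^2+4\kappa^3$ at three points and with $1+3\kappa+8\kappa^2+16\kappa^3$ at four points. Its leading pole at $\kappa=1$ is $(n{-}1)!\,(1-\kappa)^{1-n}$, whereas the Laurent coefficients of a single chain are counted by $(1-\kappa)^{1-n}$. Hence none of the $(n{-}1)!$ generating series can be omitted from (1.5).

## 7 Formal properties

### 7.1 Non-planar integrals and eMZVs

Let $\mathfrak u$ be the Lie algebra generated by all $\epsilon_k$, now including $\epsilon_2$. In its completed enveloping algebra, set

$$
\Psi(\tau)=\sum_{\ell\ge0}\ \sum_{k_1,\dots,k_\ell=0,2,4,\dots}\ \prod_{j=1}^\ell(k_j{-}1)\,\gamma(k_1,\dots,k_\ell|\tau)\,\epsilon_{k_\ell}\cdots\epsilon_{k_1}.
$$

By (1.3), $r_n$ extends to the enveloping algebra, and (1.2) becomes

$$
Z^\tau=r_n\big(\Psi(\tau)\big)\,Z^{i\infty}
\tag{7.1}
$$

for every cycle. Thus the $\tau$-dependence enters only through the coefficients of $\Psi(\tau)$ in a homogeneous basis of the enveloping algebra.

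These coefficients are polynomials in $\tau$ and eMZVs. This is closely related to the results of [26], and we give the short argument. We use the following facts from [2, 21]. The $A$-elliptic associator $\mathbb A(\tau)$ is group-like, and its coefficients are combinations of eMZVs. It obeys $\mathbb A(\tau)=\Psi(\tau)\mathbb A(i\infty)$, and the linear term of $\log\mathbb A$ is a non-zero constant multiple of $y$.

The automorphism $\Psi(\tau)$ fixes $[x,y]$. Its linear part fixes $y$ and shifts $x$ by a multiple of $\tau y$. Suppose that $\Psi(x)$ and $\Psi(y)$ are known below degree $m\ge2$. Then $\Psi(\log\mathbb A(i\infty))=\log\mathbb A(\tau)$ determines $\Psi(y)$ in degree $m$. The equation $[\Psi(x),\Psi(y)]=[x,y]$ in turn determines $\Psi(x)$ in degree $m$, since ${\rm ad}_y$ is injective there.

By induction, all coefficients of $\Psi(x)$ and $\Psi(y)$ are polynomials in $\tau$ and eMZVs. The same follows for $\log\Psi$, which lies in the completion of $\mathfrak u$ and is determined by its action on $x$ and $y$. Exponentiating proves the claim.

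For a non-planar cycle, multiply $Z^\tau$ by $q^{-s_{ij}/8}$ for each pair of punctures on different boundaries. Each order of the result is again a polynomial in $\tau$ with eMZV coefficients, and it has a Fourier expansion in $q^{1/2}$ [1, 18]. It is therefore invariant under $\tau\to\tau+2$. Since eMZVs are periodic, the positive powers of $\tau$ must cancel. We conclude:

$$
\begin{gathered}
\text{Every order in $\alpha'$ and $\eta_j$ of the normalized non-planar integrals}\\
\text{is a linear combination of untwisted eMZVs.}
\end{gathered}
\tag{7.2}
$$

The constants in these combinations come from $\mathbb A(i\infty)$ and $Z^{i\infty}$, and are built from multiple zeta values and powers of $2\pi i$ [1, 2]. By (1.5), the conclusion extends to every integrand in $R_n$, with coefficients polynomial in ${\rm G}_2,{\rm G}_4,{\rm G}_6$.

### 7.2 Closed-string operators

Write $\Delta=\frac12\sum_{j,l\ge2}S_{jl}\partial_j\partial_l$. The determinant of $S$ is a non-zero polynomial, as one sees by keeping only the $s_{1j}$. Conjugation with $\exp(\sum_j\ell_j\eta_j)$ leaves $r_n(\epsilon_{k\ge4})$ unchanged. It shifts $r_n(\epsilon_0)$ by $-\sum_{j,l}\ell_jS_{jl}\partial_l$ and a constant.

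For generic $s_{ij}$, statements (1.3) and (1.4) therefore persist under

$$
r_n(\epsilon_0)\to r_n(\epsilon_0)+\sum_{j=2}^nb_j\partial_j+b_0
\tag{7.3}
$$

with arbitrary constants $b_j$. The relations are polynomial in the $s_{ij}$, so (1.3) extends to all kinematics. The closed-string operators of [8] are of the form (7.3), with $b_j$ proportional to $\bar\eta_j$ for $j\geq2$. They too represent Tsunogai's algebra at every multiplicity.

## 8 Conclusions

We have proved that the operators in the $\alpha'$-expansion (1.2) represent Tsunogai's derivations, and that the $n$-point representation is faithful precisely up to commutators of length $n-1$. We have also proved that the expansion applies to all polynomial integrands in the Kronecker–Eisenstein coefficients and their derivatives, and we have given a basis for them. Several questions remain:

- The proof of (1.3) does not determine the relations among the $\epsilon_k$. By (1.4), those of length $d$ can be studied through the cut operators on $d+1$ points.
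- Section 6 treats open-string integrands. The closed-string version of the basis conjecture [7] also involves the complex conjugates of the $f^{(w)}$ and is not settled here.
- It would be useful to extend the representations to zeta generators [12], and to apply the induction of section 4 to the Lie-algebra representations recently observed in Feynman integrals [27].

## A Derivations and rational functions

This appendix proves (5.3). The space $\mathcal M=\bigoplus_p\mathcal M_p$ is an associative algebra under

$$
(gg')(\xi_1,\dots,\xi_{p+p'})=g(\xi_1,\dots,\xi_p)\,g'(\xi_{p+1},\dots,\xi_{p+p'}).
$$

Multiplication by $\xi_1+\dots+\xi_p$ on $\mathcal M_p$ is a derivation $\mathcal U$. Each $D_k$ is a derivation that commutes with multiplication by any rational function of this sum.

By Lazard elimination, the Lie ideal generated by $y$ is free on the elements $y_j={\rm ad}_x^jy$. Its enveloping algebra $\mathcal A$ embeds into $\mathcal M$ via $y_j\mapsto\xi_1^{j-1}\in\mathcal M_1$. Under this embedding, ${\rm ad}_x$ becomes $\mathcal U$ and $[x,y]$ becomes $t$. With $\phi_k=\xi_1^{k-2}\in\mathcal M_1$, we claim that

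$$
\epsilon_k=D_k-{\rm ad}_{\phi_k}\qquad\text{on }\mathcal A .
\tag{A.1}
$$

Both sides are derivations that annihilate $t$, and both have commutator ${\rm ad}_{y_k}$ with $\mathcal U$. Their difference therefore commutes with $\mathcal U$ and annihilates $t=\mathcal Uy_0$. Since $\mathcal U$ is injective on $\mathcal M_p$ for $p\ge1$, the difference annihilates every $y_j$. This proves (A.1).

Inner derivations form an ideal, so $P(D-{\rm ad}_\phi)=P(D)-{\rm ad}_{m_P}$ for some $m_P\in\mathcal M_d$. Applying this to $t$ gives $P(D)t=[m_P,t]$, which is the first statement in (5.3).

Now suppose that $m_P$ is a constant $c$, that is, $m_P=c\,t^d$. Then $P(D)t=0$. As $P(D)$ commutes with functions of the sum of the variables, it annihilates all of $\mathcal M_1$. Hence $P(\epsilon)y=-c\,[y_1^d,y_0]$.

The only Lie polynomials of this multidegree are multiples of ${\rm ad}_{y_1}^dy_0$. For $d\ge2$, this element contains the word $y_1^{d-1}y_0y_1$, which is absent from $[y_1^d,y_0]$. Thus $c=0$ and $P(\epsilon)y=0$. Finally, $P(\epsilon)[x,y]=0$ gives $[P(\epsilon)x,y]=0$, so $P(\epsilon)x$ is a multiple of $y$. It has degree $d\ge2$ in $y$ and therefore vanishes.

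## B Partial fractions at genus one

We show that $R_j$ is a free $R_{j-1}$-module on $1$ and the functions $\partial^mf^{(w)}_{ij}$ with $i<j$, $w\ge1$ and $m\ge0$. Iterating over $j$ then gives (6.1).

**Spanning.** It suffices to reduce a product of two of these functions. Apply (2.2) with $z=z_i-z_j$ and $z'=z_l-z_j$, and expand in $\alpha$ and $\beta$. This writes $f^{(a)}_{ij}f^{(b)}_{lj}$ as a rational combination of products $f^{(c)}_{ij}f^{(e)}_{li}$ and $f^{(c)}_{lj}f^{(e)}_{il}$ with $c+e=a+b$. For $i\ne l$, differentiation in $v_i$ and $v_l$ reduces every product $\partial^pf^{(a)}_{ij}\,\partial^mf^{(b)}_{lj}$ to the required form.

For two factors with the same index $i$, treat $z_l$ as an auxiliary point. After differentiating, set $z_l=z_i+\varepsilon$ with real $\varepsilon$ and extract the coefficient of $\varepsilon^0$. The expansion

$$
\Omega(\varepsilon,\beta)=\Big(\frac1\varepsilon+\frac1\beta\Big)\exp\Big({-}\sum_{k\ge2}\frac{{\rm G}_k}{k}\big[(\varepsilon+\beta)^k-\varepsilon^k-\beta^k\big]\Big)
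$$

shows that the Laurent coefficients of $f^{(e)}(\varepsilon)$ lie in $R_1$. Only finitely many terms contribute, since the poles have finite order. All the identities used are homogeneous in the weight.

**Independence.** A relation that holds for real $v_i$ extends meromorphically to complex $v_i$. We may therefore treat the $z_i$ and $u_i$ as independent variables. By (2.1), the polar part of $\partial^mf^{(w)}_{ij}$ at $z_j=z_i$ is

$$
\frac{\big(2\pi i\,(u_i-u_j)\big)^{w-1}}{(w-1)!}\;\frac{(-1)^m\,m!}{(z_i-z_j)^{m+1}} .
$$

Elements of $R_{j-1}$ depend on neither $z_j$ nor $u_j$. In any linear relation over $R_{j-1}$, the position of the pole, its order and the power of $u_j$ thus isolate the coefficient of each $\partial^mf^{(w)}_{ij}$. All these coefficients vanish, and then so does the coefficient of $1$.

Since ${\rm G}_2,{\rm G}_4,{\rm G}_6$ are algebraically independent, the weight defines a grading of $R_n$.
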